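# A short proof of the balance criterion for ropelength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The General Balance Criterion of Cantarella, Fu, Kusner and Sullivan says that a link is strongly critical for length under a thickness constraint if and only if it is balanced by measures on its struts and kinks. We give a short proof from the definitions, for all $C^{1,1}$ links, all stiffnesses and all their endpoint constraints. Beyond calculus and compactness, it uses only the Hahn–Banach and Riesz theorems. We then remove the regularity hypothesis from their second main theorem, proving their conjecture that every balanced link is nicely balanced.

## 1. Introduction

### 1.1 The theorem

The definitions are those of [CFKS]. A *link* $L\subset\mathbb R^3$ is a compact embedded $C^1$ one-manifold, possibly disconnected and with endpoints, whose unit tangent $T$ is a Lipschitz function of arclength $s$. Primes denote arclength derivatives. The curvature vector $\kappa=T'$ exists on a set $E$ of full measure.

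Let $\mathcal O$ be the closure of $\{(x,T(x),\kappa(x)):x\in E\}$. This set is compact, and its elements $c=(x,T,k)$ satisfy $T=T(x)$ and $k\perp T$. Put
$$K=K(L)=\sup_E|\kappa|=\max_{\mathcal O}|k|.$$
The *reach* of $L$ is the infimum of $\operatorname{dist}(p,L)$ over the points $p$ that have more than one nearest point in $L$. Fix a *stiffness* $\sigma\ge\frac12$ and define
$$\operatorname{Thi}(L)=\min\Big\{2\operatorname{reach}(L),\ \frac1{\sigma K}\Big\}.$$

A *direction* of $L$ at $x$ is a vector $w=\pm T(x)$ in which one can leave $x$ along $L$. There are two at an interior point and one at an endpoint. A vector $v$ is *normal* at $x$ if $\langle v,w\rangle\le0$ for every direction $w$ at $x$. If $x_i\to x$, each direction at $x$ is a limit of directions at $x_i$. Hence limits of normal vectors are normal.

A *strut* is a pair $(x,y)$ of distinct points of $L$ with $|x-y|=\operatorname{Thi}(L)$, such that $y-x$ is normal at $x$ and $x-y$ is normal at $y$. A *kink* is an element of $\mathcal O$ with $1/(\sigma|k|)=\operatorname{Thi}(L)$.

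Each endpoint $p$ carries an affine subspace $H^0_p\ni p$ and a linear subspace $H^1_p$. The latter is either $\mathbb RT(p)$ (clamped tangent) or $\mathbb R^3$ (free tangent). A field $\xi\in C^2(\mathbb R^3,\mathbb R^3)$ is *compatible* if $\xi(p)$ is parallel to $H^0_p$ and $\xi'(p)\in H^1_p$ at every endpoint.

Let $F_t$ be a $C^1$ family of $C^2$ diffeomorphisms with $F_0=\mathrm{id}$ and initial velocity $\xi$. Thus $F_t=\mathrm{id}+t\xi+o(t)$ in $C^2$ on compact sets. We write $\delta_\xi$ for the right derivative at $t=0$ along $L_t=F_t(L)$. For example,
$$\delta_\xi\operatorname{len}=\int_L\langle T,\xi'\rangle\,ds.$$
The existence of $\delta_\xi\operatorname{Thi}$ is part of what we prove.

For $c=(x,T,k)\in\mathcal O$ put $\xi''[c]=D^2_x\xi(T,T)+D_x\xi(k)$. Define a continuous function $A\xi$ on $(L\times L)\sqcup\mathcal O$ by
$$A\xi(x,y)=\langle x-y,\xi(x)-\xi(y)\rangle,\qquad A\xi(c)=\sigma^2\big(2|k|^2\langle T,\xi'\rangle-\langle k,\xi''[c]\rangle\big).$$

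Suppose $\operatorname{Thi}(L)=1$. Then $Y=\mathrm{Strut}\sqcup\mathrm{Kink}$ is compact.

- $L$ is *strongly critical* if there is $\varepsilon>0$ such that every compatible $\xi$ with $\delta_\xi\operatorname{len}=-1$ has $\delta_\xi\operatorname{Thi}\le-\varepsilon$.
- $L$ is *balanced* if there are nonnegative Radon measures $\mu$ on Strut and $\omega$ on Kink, with $\mu$ invariant under $(x,y)\mapsto(y,x)$, such that for all compatible $\xi$,
$$\delta_\xi\operatorname{len}=\int A\xi\,d\mu+\int A\xi\,d\omega.\tag{1}$$

At a kink, $\sigma A\xi(c)$ is the variation of radius denoted $\delta_\xi R(c)$ in [CFKS]. Their kink measure is therefore $\nu=\omega/\sigma$.

**Theorem A** (General Balance Criterion, [CFKS, Theorem 3.17]). *A link with $\operatorname{Thi}(L)=1$ is strongly critical if and only if it is balanced.*

### 1.2 Previous work

Schuricht and von der Mosel [SvdM] derived the balance equation for tight knots without kinks. Cantarella, Fu, Kusner, Sullivan and Wrinkle [CFKSW] proved the analogous criterion for the Gehring problem, which constrains only the distance between components.

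The only proof of Theorem A known to me is that of [CFKS]; the later paper [CEFM] quotes its first variation formula. That proof has three stages.

1. Thickness is written as the minimum of a compact family of differentiable functions. This uses Federer's theory of reach, a differential inequality for tangent-point radii, a "penalized distance", and Schur's comparison theorem for nonsmooth curves. Endpoints require modified versions of the radius and distance functions.
2. Clarke's theorem on min-functions [Cl] gives $\delta_\xi\operatorname{Thi}$.
3. The Kuhn–Tucker theorem of [CFKSW] gives the measures.

The second main theorem of [CFKS], their Theorem 4.13, converts (1) into a differential equation along $L$. It assumes that $\kappa$ has one-sided limits on an open set carrying the kink measure. Their Conjecture 4.14 asserts that this assumption is unnecessary. I know of no earlier proof of that conjecture.

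### 1.3 What is new

**A simpler proof of Theorem A** occupies Sections 2–4. We do not write thickness as the minimum of a fixed compact family. Instead we observe that a strut of $L$ is normal to $L_t$ up to an angle $O(t)$, and conversely. Such an error in angle costs only $O(t^2)$ in length, so we can compare the two links directly.

The geometry this requires follows from two elementary facts about balls. None of the tools in stages 1 and 2 is used, and endpoints need no separate treatment. Stage 3 is proved in a few lines.

The geometric statements in Section 2 are known, but we prove all of them.

- Lemma 1(b) is standard; see [BLW] for a stronger result.
- Lemma 2(a) is a form of Federer's inequality [F, Theorem 4.8(7)].
- Lemma 2(b) is the "bottleneck or curvature" alternative; see [LSDR, CKS, CFKS, A+, LW].

The subsequence argument in Section 3 follows Danskin [D], and Section 4 is the usual Hahn–Banach proof of a Farkas lemma. The set $\mathcal O$, which is needed to state the theorem, is an idea of [CFKS].

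**A proof of Conjecture 4.14 of [CFKS]** is given in Section 5 (Theorem B). It is not needed for Theorem A.

## 2. Geometry

Let $B(p,r)$ denote the closed ball, and put $f_p(x)=\frac12|x-p|^2$.

**Lemma 1.** *Let $L$ be a link.*

*(a) If $r<1/K$, then $f_p$ is a strictly convex function of arclength on every subarc of $L$ contained in $B(p,r)$.*

*(b) If $r<\operatorname{reach}(L)$, then any two points of $L\cap B(p,r)$ are joined by a subarc of $L$ contained in $B(p,r)$.*

*Proof.* (a) The derivative $f_p'=\langle x-p,T\rangle$ is Lipschitz, and almost everywhere $f_p''=1+\langle x-p,\kappa\rangle\ge1-rK>0$.

(b) At distance less than $\operatorname{reach}(L)$ from $L$, the nearest point map $\pi$ is single-valued. It is continuous there because $L$ is compact. For $x\in L\cap B(p,r)$ and $z$ on the segment $[p,x]$, we have $\operatorname{dist}(z,L)\le r$ and
$$|\pi(z)-p|\le|\pi(z)-z|+|z-p|\le|x-z|+|z-p|\le r.$$
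So $\pi([p,x])$ joins $\pi(p)$ to $x$ within $L\cap B(p,r)$. This set is therefore a connected subset of the one-manifold $L$. ∎

**Lemma 2.** *Let $L$ be a link and $\tau=\operatorname{Thi}(L)$.*

*(a) Let $x\ne y$ be points of $L$. If $y-x$ makes an angle $\theta<\pi/2$ with a nonzero vector normal at $x$, then $\tau\cos\theta\le|x-y|$.*

*(b) If $\tau<\infty$, then $L$ has a strut or a kink.*

*Proof.* (a) Let $v$ be the normal vector, scaled to unit length. Take $0<r<\tau/2$ and $p=x+rv$. Since $\sigma\ge\frac12$, both parts of Lemma 1 apply to $B(p,r)$.

Suppose $y\in B(p,r)$. Then a subarc in this ball runs from $x$ to $y$, starting in some direction $w$. Along it $f_p$ is strictly convex, with initial derivative $-r\langle v,w\rangle\ge0$. Hence $|y-p|>|x-p|=r$, a contradiction.

So $|y-p|>r$, which says that $2r\cos\theta<|x-y|$. Let $r\to\tau/2$.

(b) If $\tau=1/(\sigma K)$, any maximizer of $|k|$ on $\mathcal O$ is a kink. Otherwise $\tau=2r$, where $r=\operatorname{reach}(L)<1/K$. Fix $r_1$ with $r<r_1<1/K$. By Lemma 1(a):

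> $(*)$ Two distinct nearest points to a point $p$ cannot be joined by a subarc in $B(p,r_1)$.

Choose points $p_i$ with distinct nearest points $x_i,y_i$ and with $\operatorname{dist}(p_i,L)\to r$. Pass to a subsequence along which $(p_i,x_i,y_i)\to(p,x,y)$. If $x=y$, the short subarc from $x_i$ to $y_i$ eventually lies in $B(p_i,r_1)$, contrary to $(*)$. So $x$ and $y$ are distinct nearest points to $p$, at distance $r$.

Suppose $p$ is not the midpoint of $[x,y]$. Move it slightly toward that midpoint, to a point $q$. The ball centered at $q$ with $x$ and $y$ on its boundary has radius less than $r$ and lies in $B(p,r_1)$. By Lemma 1(b) it contains a subarc from $x$ to $y$, contrary to $(*)$.

Thus $p$ is the midpoint, and $|x-y|=\tau$. Since $x$ is a nearest point to $p$, the vector $y-x=2(p-x)$ is normal at $x$. Likewise $x-y$ is normal at $y$. So $(x,y)$ is a strut. ∎

## 3. The first variation of thickness

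**Proposition 3.** *If $\operatorname{Thi}(L)=1$, then $\delta_\xi\operatorname{Thi}$ exists and equals $\min_YA\xi$.*

This is [CFKS, Theorem 3.5]. The formula printed there has an extra factor $\frac12$ on struts. The dilation $\xi(x)=x$ shows this to be a misprint, and it does not affect Theorem A.

*Proof.* Put $\tau(t)=\operatorname{Thi}(L_t)$ and $m=\min_YA\xi$. The set $Y$ is nonempty by Lemma 2(b). Throughout, $t\downarrow0$. The error terms in (2)–(5) are uniform in the points involved.

**Expansions.** For $x,y\in L$,
$$|F_tx-F_ty|^2=|x-y|^2+2t\,A\xi(x,y)+o(t).\tag{2}$$
A curve with position, velocity and acceleration $c=(x,T,k)\in\mathcal O$ is carried by $F_t$ to a curve with velocity and acceleration
$$v=T+t\xi'+o(t),\qquad a=k+t\xi''[c]+o(t).$$
Its curvature $K_t(c)$ satisfies $K_t(c)^2=|a|^2/|v|^4-\langle v,a\rangle^2/|v|^6$. Since $\langle v,a\rangle=O(t)$,
$$\sigma^2K_t(c)^2=\sigma^2|k|^2-2t\,A\xi(c)+o(t).\tag{3}$$
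By the chain rule for $F_t$ and its inverse, $L_t$ is a link whose curvature exists exactly on $F_t(E)$. Hence $K(L_t)=\max_{\mathcal O}K_t$.

**Transport of struts.** For $x\ne y$ in $L$, put $u=y-x$, $u_t=F_ty-F_tx$ and $J=D_xF_t$. Then $J=I+O(t)$ and $u_t=u+O(t|u|)$. A vector $n$ is normal to $L_t$ at $F_tx$ if and only if $J^{\top}n$ is normal to $L$ at $x$.

If $u$ is normal to $L$ at $x$, then $(J^{\top})^{-1}u$ is normal to $L_t$ and makes an angle $O(t)$ with $u_t$. If $u_t$ is normal to $L_t$ at $F_tx$, then $J^{\top}u_t$ is normal to $L$ and makes an angle $O(t)$ with $u$. Apply Lemma 2(a) to $L_t$ in the first case and to $L$ in the second. Since $\cos O(t)=1-O(t^2)$, we obtain
$$(x,y)\text{ is a strut of }L\ \Longrightarrow\ \tau(t)\le|F_tx-F_ty|+O(t^2),\tag{4}$$
$$(F_tx,F_ty)\text{ is a strut of }L_t\ \Longrightarrow\ |x-y|\ge1-O(t^2).\tag{5}$$

**Upper bound.** Take a point of $Y$ at which $A\xi=m$. If it is a strut, use (4) and (2). If it is a kink $c$, use $\tau(t)\le1/(\sigma K_t(c))$ and (3). In either case,
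$$\tau(t)\le1+tm+o(t).\tag{6}$$

**Lower bound.** It suffices to show that every sequence $t\downarrow0$ has a subsequence along which $\tau(t)\ge1+tm+o(t)$. By (6), Lemma 2(b) applies to $L_t$. By compactness, one of the following cases therefore holds along a subsequence.

*Case 1: $L_t$ has a strut $(F_tx_t,F_ty_t)$, and $(x_t,y_t)\to(x,y)$.* By (2) and (5),
$$\tau(t)^2=|x_t-y_t|^2+2t\,A\xi(x,y)+o(t),\qquad|x_t-y_t|\ge1-O(t^2).$$
Together with (6), this forces $|x-y|=1$. The vectors $J^{\top}u_t$ are normal at $x_t$ and converge to $y-x$, so $y-x$ is normal at $x$. Likewise $x-y$ is normal at $y$. Thus $(x,y)$ is a strut, and $\tau(t)^2\ge1+2tm+o(t)$.

*Case 2: $\tau(t)=1/(\sigma K_t(c_t))$, where $c_t=(x_t,T_t,k_t)\to c=(x,T,k)$ in $\mathcal O$.* By (3) and $\operatorname{Thi}(L)=1$,
$$\tau(t)^{-2}=\sigma^2|k_t|^2-2t\,A\xi(c)+o(t),\qquad\sigma|k_t|\le1.$$
Together with (6), this forces $\sigma|k|=1$. Thus $c$ is a kink, and $\tau(t)^{-2}\le1-2tm+o(t)$.

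Both cases give the lower bound. ∎

## 4. Proof of Theorem A

Let $X$ be the vector space of compatible fields, and regard $A$ as a linear map $X\to C(Y)$. The functional $P(g)=\max\{0,\max_Yg\}$ on $C(Y)$ is sublinear. Use Proposition 3, replace $\xi$ by $-\xi$, and rescale. Strong criticality with constant $\varepsilon$ then becomes the statement
$$\varepsilon\,\delta_\xi\operatorname{len}\le P(A\xi)\qquad\text{for all }\xi\in X.\tag{7}$$

If (1) holds with measures of total mass $M$, then $\delta_\xi\operatorname{len}\le M\,P(A\xi)$. So (7) holds for any $\varepsilon>0$ with $\varepsilon M\le1$.

Conversely, assume (7). Applying it to $\pm\xi$ shows that $\delta_\xi\operatorname{len}=0$ whenever $A\xi=0$. So $A\xi\mapsto\delta_\xi\operatorname{len}$ is a well-defined linear functional on $A(X)$, bounded above by $P/\varepsilon$. By the Hahn–Banach theorem it extends to a linear functional $\Lambda\le P/\varepsilon$ on $C(Y)$.

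If $g\le0$, then $\Lambda g\le0$. So $\Lambda$ is positive, and by the Riesz theorem it is integration against a nonnegative Radon measure on $Y$. The restrictions $\mu$ and $\omega$ of this measure to Strut and Kink satisfy (1). Since $A\xi(x,y)=A\xi(y,x)$, we may replace $\mu$ by its symmetrization. ∎

## 5. Every balanced link is nicely balanced

A strut measure $\mu$ defines a vector measure $\Omega$ on $L$ by
$$\int_L\langle\eta,d\Omega\rangle=\int\langle x-y,\eta(x)-\eta(y)\rangle\,d\mu.$$
Write $W^{1,BV}$ for the Lipschitz functions on $L$ whose derivative has bounded variation. At an endpoint, the sign $\pm$ is chosen so that $\pm T$ points outward.

Following [CFKS], a link of thickness 1 is *nicely balanced* if there are a strut measure $\mu$ and a nonnegative $\varphi\in W^{1,BV}$ with these properties.

1. On $U=\{\varphi>0\}$ the link is $C^2$, with $|\kappa|=1/\sigma$. Put $\Phi=\sigma\varphi\kappa$ on $U$ and $\Phi=0$ elsewhere.
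2. The field $V=(1-2\varphi)T-\sigma\Phi'$ has bounded variation, and $V'+\Omega=0$ on the interior of $L$.
3. At each endpoint, $\Omega\{p\}\mp V(p)\perp H^0_p$. Also $\varphi(p)=0$ if the tangent at $p$ is free.

**Theorem B.** *A link with $\operatorname{Thi}(L)=1$ is balanced if and only if it is nicely balanced. Moreover, every measure $\omega$ occurring in (1) projects to $\varphi\,ds$ on $L$, for a function $\varphi$ as above.*

In particular, the kink measure is always carried by an open set on which $L$ is $C^2$. So the hypothesis of [CFKS, Theorem 4.13] holds for every balanced link, and that theorem follows too. We make no claim about kinks outside this open set, which are the subject of the stronger "regulated kinks" conjecture of [CFKS].

The idea is to test (1) with fields that tend to zero along $L$ but still dilate its normal directions. Reiter and von der Mosel [RvdM] use fields of this kind to eliminate a defect measure for elastic knots.

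*Proof.* Suppose (1) holds. Compatibility is the vanishing of finitely many linear functionals. A linear functional that vanishes on their common kernel is a linear combination of them. Hence there are vectors $a_p\perp H^0_p$ and $b_p\perp H^1_p$ such that
$$\sigma^2\int\langle k,\xi''[c]\rangle\,d\omega=G(\xi|_L)\qquad\text{for all }\xi\in C^2(\mathbb R^3,\mathbb R^3),\tag{8}$$
where
$$G(\eta)=\int_L\langle\eta,d\Omega\rangle+2\int\langle T,\eta'\rangle\,d\omega-\int_L\langle T,\eta'\rangle\,ds+\sum_{p\in\partial L}\big(\langle a_p,\eta(p)\rangle+\langle b_p,\eta'(p)\rangle\big).$$
The functional $G$ is continuous on $C^1(L,\mathbb R^3)$.

**Step 1: extending fields from $L$ to space.** Fix $x_0\in L$ and a direction $e$ at $x_0$, and put $u(x)=\langle e,x\rangle$. Choose a compact subarc $I$ that is a neighborhood of $x_0$ in $L$ and on which $|u'|\ge\frac12$. Let $\chi\ge0$ be a smooth function on $\mathbb R^3$, supported so near $x_0$ that $S=L\cap\operatorname{supp}\chi$ lies in $I$ and $\max_Su<\max_Iu$.

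Write a function $g$ on $I$ as $g=\tilde g\circ u$. For $x\in S$ and small $h>0$, define its average
$$g_h(x)=\frac1h\int_{u(x)}^{u(x)+h}\tilde g.$$
In particular $|\kappa_h|\le1/\sigma$, and $\kappa_h\to\kappa$ almost everywhere on $S$ as $h\to0$.

If $\eta\in C^{1,1}(I,\mathbb R^3)$, then $\tilde\eta$ is $C^{1,1}$. Extend it to a $C^1$ function on $\mathbb R$. The same formula then defines a $C^2$ field $\eta_h$ on all of $\mathbb R^3$, and $\eta_h\to\eta$ and $(\eta_h)'\to\eta'$ uniformly on $S$. With subscripts $u$ denoting derivatives, the chain rule gives
$$\eta''=\tilde\eta_{uu}\,u'^2+\tilde\eta_u\langle e,\kappa\rangle\quad\text{a.e.},\qquad(\eta_h)''[c]=(\tilde\eta_{uu})_h\,u'^2+(\tilde\eta_u)_h\langle e,k\rangle.$$
Average the first identity and subtract it from the second. The factors $u'^2$ and $\tilde\eta_u=\eta'/u'$ are uniformly continuous, and the other factors are bounded. Therefore, uniformly for $c=(x,T,k)\in\mathcal O$ with $x\in S$,
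$$(\eta_h)''[c]=(\eta'')_h+\frac{\langle e,k-\kappa_h\rangle}{u'}\,\eta'+o(1).\tag{9}$$

From now on, fix finitely many such functions $\chi$ whose sum is 1 on a neighborhood of $L$ in $\mathbb R^3$. Each comes with its own averaging operation.

**Step 2: the averaged curvature converges to $k$.** Let $\gamma:I\to\mathbb R^3$ be the inclusion, so that $\gamma'=T$ and $\gamma''=\kappa$. Test (8) with $\xi=\chi\,(\mathrm{id}-\gamma_h)$. These fields tend to zero in $C^1(L)$. By (9), the product rule and $k\perp T$,
$$\langle k,\xi''[c]\rangle=\chi\,\langle k,k-\kappa_h\rangle+o(1).$$
At a kink we have $|\kappa_h|\le1/\sigma=|k|$, and hence $|k-\kappa_h|^2\le2\langle k,k-\kappa_h\rangle$. So (8) gives
$$\int\chi\,|k-\kappa_h|^2\,d\omega\longrightarrow0.\tag{10}$$

**Step 3: an equation along $L$.** Let $\eta:L\to\mathbb R^3$ be $C^2$ in arclength. Test (8) with $\chi\eta_h$, which tends to $\chi\eta$ in $C^1(L)$. By (9) and (10),
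$$(\chi\eta_h)''[c]\longrightarrow\chi''[c]\,\eta+2\chi'\eta'+\chi\eta''\qquad\text{in }L^1(\omega).$$
Sum over the partition of unity. The derivatives of $\chi$ cancel, leaving
$$\sigma\int_L\langle\eta'',d\Psi\rangle=G(\eta),\tag{11}$$
where $\Psi$ is the projection to $L$ of the vector measure $\sigma k\,\omega$.

Every continuous $g:L\to\mathbb R^3$ can be written as $\eta''+\bar g$, where $\bar g$ is the mean of $g$ on each component and $\|\eta\|_{C^1}+\|\bar g\|_\infty\le C\|g\|_{L^1}$. Thus (11) gives $|\int\langle g,d\Psi\rangle|\le C'\|g\|_{L^1}$. It follows that $\Psi=\Phi\,ds$ for a bounded function $\Phi$. Put $\varphi=|\Phi|$.

Let $\bar\omega$ be the projection of $\omega$ to $L$. Since $|\sigma k|=1$ on Kink, we have $\varphi\,ds\le\bar\omega$. By (10) and dominated convergence,
$$\int\chi\,d\omega=\lim_{h\to0}\sigma^2\int\chi\langle\kappa_h,k\rangle\,d\omega=\lim_{h\to0}\int_L\chi\langle\sigma\kappa_h,\Phi\rangle\,ds=\int_L\chi\langle\sigma\kappa,\Phi\rangle\,ds.$$
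Summing over $\chi$ and using $|\sigma\kappa|\le1$, we get
$$\bar\omega(L)=\int_L\langle\sigma\kappa,\Phi\rangle\,ds\le\int_L\varphi\,ds\le\bar\omega(L).$$
Equality holds throughout. Hence $\bar\omega=\varphi\,ds$, and $\sigma\kappa=\Phi/\varphi$ almost everywhere on $\{\varphi>0\}$. Equation (11) now reads
$$Q(\eta)=\sum_{p\in\partial L}\big(\langle a_p,\eta(p)\rangle+\langle b_p,\eta'(p)\rangle\big),\tag{12}$$
where
$$Q(\eta)=\int_L\big(\sigma\langle\Phi,\eta''\rangle+(1-2\varphi)\langle T,\eta'\rangle\big)\,ds-\int_L\langle\eta,d\Omega\rangle.$$

**Step 4: regularity and endpoints.** By (12), the distribution $V=(1-2\varphi)T-\sigma\Phi'$ satisfies $V'=-\Omega$ on the interior of $L$. So $V$ has bounded variation. The identity
$$\sigma\Phi'=(1-2\varphi)T-V$$
shows first that $\Phi$ and $\varphi$ have Lipschitz representatives, and then that $\Phi'$ has bounded variation. On the open set $U=\{\varphi>0\}$, the derivative of the Lipschitz function $T$ agrees almost everywhere with the continuous function $\Phi/(\sigma\varphi)$. So $L$ is $C^2$ there. This proves properties 1 and 2.

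To see that $\varphi\in W^{1,BV}$, work on a parameter interval $[s_0,s_1]$. Let $w$ be a primitive of $s\mapsto\operatorname{Var}(\Phi';[s_0,s])$. For every unit vector $v$, the function $\langle v,\Phi\rangle+w$ has nondecreasing derivative and so is convex. Its supremum over $v$, which is $\varphi+w$, is therefore convex. Both $w$ and $\varphi+w$ are convex and Lipschitz, so $\varphi'$ is a difference of bounded monotone functions.

Given property 2, two integrations by parts show that for every $\eta\in C^{1,1}(L,\mathbb R^3)$,
$$Q(\eta)=\sum_{p\in\partial L}\big(\langle\pm V(p)-\Omega\{p\},\eta(p)\rangle\pm\sigma\langle\Phi(p),\eta'(p)\rangle\big).\tag{13}$$
Comparison with (12) gives $\pm V(p)-\Omega\{p\}=a_p\perp H^0_p$ and $\pm\sigma\Phi(p)=b_p\perp H^1_p$. This proves property 3, so $L$ is nicely balanced.

**The converse.** Suppose $L$ is nicely balanced. Let $\omega$ be the image of $\varphi\,ds$ under the map $U\to\mathrm{Kink}$, $x\mapsto(x,T(x),\kappa(x))$. Then
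$$Q(\xi|_L)=\delta_\xi\operatorname{len}-\int A\xi\,d\mu-\int A\xi\,d\omega.$$
Property 2 makes $\Phi$ Lipschitz, so (13) holds. For compatible $\xi$, the first boundary term in (13) vanishes by property 3. The second vanishes because either $\Phi(p)=0$, or $\xi'(p)$ is parallel to $T(p)$ and hence perpendicular to $\Phi(p)$. This proves (1). ∎

**Corollary.** *Every closed link that minimizes length in its link type, subject to $\operatorname{Thi}\ge1$, is nicely balanced.*

*Proof.* By scaling, $\operatorname{Thi}(L)=1$ and $\operatorname{len}(L_t)\ge\operatorname{len}(L)\operatorname{Thi}(L_t)$. Differentiating gives $\delta_\xi\operatorname{len}\ge\operatorname{len}(L)\,\delta_\xi\operatorname{Thi}$. So $L$ is strongly critical, with $\varepsilon=1/\operatorname{len}(L)$. Apply Theorems A and B. ∎
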